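\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corr}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\oo}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sTor}{\mathcal{T}\!or}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\com}[2]{[\![#1,#2]\!]}

\title{Batalin--Vilkovisky structures on coisotropic intersections\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
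Let $X$ be a smooth Poisson variety containing smooth coisotropic subvarieties $Y$ and $Z$. Baranovsky and Ginzburg used first order deformations of $\oo_X$, $\oo_Y$ and $\oo_Z$ to put Batalin--Vilkovisky structures on the Tor and Ext sheaves of $\oo_Y$ and $\oo_Z$. We give a short proof of their theorem. Once both modules are replaced by Koszul complexes, the two BV differentials are given by one-line formulas, from which their order and their dependence on the deformations can be read off.

One clause of the original statement is false: the pairing between Tor and Ext does depend on the deformation of $\oo_Y$. We give a counterexample and compute the dependence exactly.
\end{abstract}

\section{Introduction}

\subsection{Main result}
We work over a field $k$ of characteristic zero and put $k_\ep=k[\ep]/(\ep^2)$. Fix a smooth variety $X$ with a Poisson bracket $\{-,-\}$ on $\oo=\oo_X$. Let $(\cA,*)$ be a sheaf of flat associative $k_\ep$-algebras with $\cA/\ep\cA=\oo$ and $a*b-b*a=\ep\{a,b\}$. The \emph{standard} example is $\oo[\ep]$ with the product $f*g=fg+\frac\ep2\{f,g\}$.

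A closed subvariety $Y\subset X$ with ideal $I_Y$ is \emph{coisotropic} if $\{I_Y,I_Y\}\subset I_Y$. A \emph{right}, resp.\ \emph{left}, \emph{deformation} of $\oo_Y$ is a right, resp.\ left, $\cA$-module $\cB$, flat over $k_\ep$, with $\cB/\ep\cB=\oo_Y$. Over the standard algebra, a left deformation $\cC$ has a \emph{transposed} right deformation $\cC^t$, see \S\ref{transposed}. We say that a triple $(\cA,\cB,\cC)$ \emph{extends to second order} if it is the reduction modulo $\ep^2$ of an algebra and two modules over it, all flat over $k[\ep]/(\ep^3)$.

Let $D$ be a graded commutative algebra, and write $\com{-}{-}$ for the graded commutator of operators. An operator $q$ on a graded $D$-module has \emph{order $\le2$} if $\com{\com{\com{q}{x}}{y}}{z}=0$ for all $x,y,z\in D$. Given operators $\delta$ on $D$ and $\delta'$ on a $D$-module $M$, both of degree $-1$, one defines a \emph{bracket} and a \emph{pairing} by
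\begin{align}
[x,y]&=\delta(xy)-\delta(x)y-(-1)^{|x|}x\,\delta(y),\label{bracket}\\
[x,m]'&=\delta'(xm)-\delta(x)m-(-1)^{|x|}x\,\delta'(m).\label{pairing}
\end{align}
The pair $(D,\delta)$ is a \emph{BV algebra} if $\delta$ has order $\le 2$, $\delta(1)=0$ and $\delta^2=0$. The pair $(M,\delta')$ is then a \emph{BV-module} if $(\delta')^2=0$ and
\begin{equation}\label{module}
\com{\com{\delta'}{x}}{y}\,m=[x,y]\,m,\qquad x,y\in D,\ m\in M.
\end{equation}
Written out, \eqref{module} is the seven-term identity of \cite[\S1.1]{BG}.

For subvarieties $Y,Z\subset X$ put
$$\cT=\sTor^{\oo}_\bullet(\oo_Y,\oo_Z),\qquad \cE=\sExt_{\oo}^\bullet(\oo_Y,\oo_Z).$$
Then $\cT$ is a graded commutative algebra and $\cE$ is a graded $\cT$-module, with $\sExt^j$ placed in degree $-j$. The operators in the following theorem are defined in \S\ref{def}.

\begin{thm}\label{BV}
Let $Y,Z\subset X$ be smooth coisotropic subvarieties. Let $\cB$ be a right deformation of $\oo_Y$ and $\cC$ a left deformation of $\oo_Z$.

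{\rm(i)} The operator $\delta$ on $\cT$ attached to $\cB$ and $\cC$ has order $\le2$. If $(\cA,\cB,\cC)$ locally extends to second order, then $\delta^2=0$, so that $\cT$ is a BV algebra.

{\rm(ii)} The bracket \eqref{bracket} on $\cT$ does not depend on $\cB$ or $\cC$, nor on $\cA$.

{\rm(iii)} Let $\cC'$ be any right deformation of $\oo_Z$. The operator $\delta'$ on $\cE$ attached to $\cB$ and $\cC'$ has order $\le2$ and satisfies \eqref{module}. If $(\cA,\cB,\cC')$ locally extends to second order, then $(\delta')^2=0$. Hence $\cE$ is a BV-module over $\cT$ when both triples locally extend.

For $\cC'=\cC^t$, the pairing \eqref{pairing} does not depend on $\cC$. Replacing $\cB$ by another right deformation $\cB_1$ adds $-2\,\iota_\nu(x)\,m$ to $[x,m]'$, where $\iota_\nu$ is the contraction with the normal vector field $\nu$ on $Y$ by which $\cB_1$ differs from $\cB$ {\rm(}see \S\ref{proof3}{\rm)}.
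\end{thm}

This is the main theorem of Baranovsky and Ginzburg \cite[Theorem 1.1.2]{BG}, with two changes in part (iii). First, the BV-module structure is obtained for every $\cC'$, and not only for $\cC^t$. Second, \cite{BG} asserts that the pairing is independent of $\cB$ as well. \emph{That assertion is false}, and it is the only part of their theorem that we do not prove. Section \ref{ex1} gives a counterexample. Section \ref{ex2} shows that no other local definition of $\delta'$ or $\cC^t$ can restore it.

The theorem yields \cite[Corollary 1.1.3]{BG} in the following form. By \S\ref{ex2}, the statement about $\cE$ cannot hold without some hypothesis.

\begin{corr}\label{cor}
For smooth coisotropic $Y,Z\subset X$, the sheaf $\cT$ is canonically a Gerstenhaber algebra. A nowhere vanishing top degree form on $Y$ makes $\cE$ a Gerstenhaber module over $\cT$.
\end{corr}

Structures of this kind were first studied by Behrend and Fantechi \cite{BF}, for holomorphic Lagrangians, by reduction to a cotangent bundle. The proof in \cite{BG} works with the bar complex. It brings the Hochschild cochains of the module deformations to a bidifferential normal form, checks identities for the shuffle product, and compares cocycles in a deformation complex. Safronov \cite{Sa} and Melani--Safronov \cite{MS} later constructed homotopy Poisson structures on derived coisotropic intersections, which explain the bracket on $\cT$ in a much more general setting.

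The idea of the present proof is to resolve \emph{both} $\cB$ and $\cC$ by Koszul complexes of free $\cA$-modules. The only operations left are then left and right multiplication in $\cA$, and each module deformation enters through finitely many functions, which contribute a derivation. No Hochschild cochains are needed. Apart from elementary homological algebra, the proof of the theorem uses only the Koszul resolution and the infinitesimal lifting property of smooth algebras.

The deformed Koszul differential that we use is not new. It is a first order version, with structure functions in place of structure constants, of the quantum Koszul differential of BRST theory; see \cite{KS,BHW}, and \cite{St} for the classical theory with structure functions. The trace term $\iota_t$ below corresponds to the ``unimodular term'' of that theory \cite{BHP}. Koszul type models for particular Lagrangian intersections appear in \cite{BF}, \cite[\S1]{Ha} and \cite[\S5]{Sh}.

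\subsection{Definition of the BV differentials}\label{def}
We recall the construction of \cite[\S1.2]{BG}. Flatness gives $\cB\otimes^L_\cA\oo=\oo_Y$. Hence $\sTor^\cA_\bullet(\cB,\oo_Z)=\cT$ and $\sExt^\bullet_\cA(\cB,\oo_Z)=\cE$. Consider the exact sequences
$$0\to\oo_Z\xrightarrow{\ \ep\ }\cC\to\oo_Z\to0,\qquad 0\to\oo_Z\xrightarrow{\ \ep\ }\cC'\to\oo_Z\to0.$$
The operator $\delta:\cT_i\to\cT_{i-1}$ is the connecting map of the first sequence for $\sTor^\cA_\bullet(\cB,-)$. The operator $\delta':\cE^j\to\cE^{j+1}$ is minus the connecting map of the second sequence for $\sExt_\cA^\bullet(\cB,-)$. The minus sign is a convention, chosen to match the Koszul sign rule for the action of $\cT$ on $\cE$.

These maps can be computed as follows. A complex $M$ of flat $k_\ep$-modules has a \emph{Bockstein operator} on the homology of $M/\ep M$, namely the connecting map of
$$0\to M/\ep M\xrightarrow{\ \ep\ }M\to M/\ep M\to0.$$
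If $M=M_0[\ep]$ with differential $d+\ep q$, the Bockstein operator is induced by $q$. Now let $P,Q,Q'$ be finite free resolutions of $\cB,\cC,\cC'$ on an open set. By definition, $\delta$ and $-\delta'$ are the Bockstein operators of $P\otimes_\cA\cC$ and $\sHom_\cA(P,\cC')$. They are therefore also the Bockstein operators of
\begin{equation}\label{twosided}
P\otimes_\cA Q\qquad\text{and}\qquad \sHom_\cA(P,Q'),
\end{equation}
since $Q\to\cC$ and $Q'\to\cC'$ induce maps of complexes which are quasi-isomorphisms modulo $\ep$.

\subsection*{Notation}
We write $M[\ep]=M\otimes_kk_\ep$, and $|x|$ for the degree of $x$. Tensor products and Hom complexes follow the Koszul sign rule. References to \cite{BG} use the numbering of the arXiv version.

\section{Resolutions of first order deformations}

\subsection{Algebraic setup}\label{setup}
The operators $\delta$ and $\delta'$ are globally defined, and the assertions of Theorem \ref{BV} are local. So we work near a point of $Y\cap Z$ and shrink $X$ when needed. The following fact is well known, cf.\ \cite[\S2.2]{BGP}.

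\begin{lemma}\label{standard}
If $X$ is affine, then $\cA$ is isomorphic to the standard deformation.
\end{lemma}

\begin{proof}
The commutative product $a\cdot b=\frac12(a*b+b*a)$ is associative, because its associator $\frac14\com{b}{\com{a}{c}}$ is divisible by $\ep^2$. As $H^1(X,\oo)=0$, the algebra $(\cA(X),\cdot)$ is a square zero extension of $\oo(X)$. It has an algebra section since $\oo(X)$ is smooth. Elements invertible modulo $\ep$ are invertible, so the section extends to localizations. By flatness it gives an isomorphism $\oo[\ep]\cong(\cA,\cdot)$. Finally, $a*b=a\cdot b+\frac\ep2\{a,b\}$.
\end{proof}

From now on $\cA=\oo[\ep]$ is standard. Choose a regular sequence $f_1,\dots,f_r$ generating $I_Y$. Since $Y$ is coisotropic, we can write
$$\{f_i,f_j\}=\sum_l c_{ij}^lf_l,\qquad c_{ij}^l=-c_{ji}^l\in\oo.$$
Let $K_Y=\Lambda(\xi_1,\dots,\xi_r)\otimes_k\oo$, where $|\xi_i|=1$, and let $\pa_i=\pa/\pa\xi_i$. For $u\in\oo^r$ define operators on $K_Y$ by
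\begin{equation}\label{operators}
d_Y=\sum_if_i\pa_i,\qquad
\Delta_Y=\frac12\sum_i\{f_i,-\}\,\pa_i-\frac12\sum_{i,j,l}c_{ij}^l\,\xi_l\pa_i\pa_j,\qquad
\iota_u=\sum_iu_i\pa_i.
\end{equation}
Here $\{f_i,-\}$ acts on the factor $\oo$. The complex $(K_Y,d_Y)$ is the Koszul resolution of $\oo_Y$.

In the same way, choose a regular sequence $g_1,\dots,g_s$ generating $I_Z$. It gives $K_Z=\Lambda(\eta_1,\dots,\eta_s)\otimes_k\oo$ and operators $\pa'_j=\pa/\pa\eta_j$, $d_Z$, $\Delta_Z$ and $\jmath_v=\sum_jv_j\pa'_j$. None of these choices involves a deformation.

\subsection{The deformed Koszul complex}
Let $\cB$ be a right deformation of $\oo_Y$, and let $b\in\cB$ lift $1\in\oo_Y$. Then $bf_i$ lies in $\ep\cB=\ep\oo_Y$, so there are $u_i\in\oo$ with
\begin{equation}\label{F}
bF_i=0,\qquad F_i=f_i+\ep u_i.
\end{equation}
Likewise, a lift of $1$ to $\cC$ is killed by elements $g_j+\ep v_j$, and a lift of $1$ to $\cC'$ is killed by elements $g_j+\ep v'_j$.

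\begin{prop}\label{res}
The following complexes are free resolutions of the $\cA$-modules $\cB$, $\cC$ and $\cC'$:
\begin{align*}
P&=\big(K_Y[\ep],\ d_Y+\ep(\Delta_Y+\iota_u)\big),\\
Q&=\big(K_Z[\ep],\ d_Z+\ep(-\Delta_Z+\jmath_v)\big),\\
Q'&=\big(K_Z[\ep],\ d_Z+\ep(\Delta_Z+\jmath_{v'})\big).
\end{align*}
\end{prop}

\begin{proof}
View $K_Y[\ep]=\Lambda(\xi)\otimes_k\cA$ as a free right $\cA$-module. The differential of $P$ equals
\begin{equation}\label{dP}
d_P=\sum_i(F_i*-)\,\pa_i-\frac\ep2\sum_{i,j,l}c_{ij}^l\,\xi_l\pa_i\pa_j,
\end{equation}
so it is right $\cA$-linear. The $\pa_i$ anticommute, and $\com{d_Y}{\xi_l}=f_l$. Hence
$$d_P^2=\frac12\sum_{i,j}\Big(F_i*F_j-F_j*F_i-\ep\sum_lc_{ij}^lf_l\Big)\pa_i\pa_j=0.$$
By \eqref{F}, the map $P_0=\cA\to\cB$, $a\mapsto ba$, is an augmentation. The augmented complex $M$ is flat over $k_\ep$, and $\ep M\cong M/\ep M$ is the augmented Koszul complex, which is exact. So $M$ is exact.

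The same argument applies to $Q'$. For $Q$, apply it to $\cA^{op}$. This is the standard deformation for the bracket $-\{-,-\}$, and reversing the sign of the bracket reverses the sign of $\Delta_Z$.
\end{proof}

\section{An explicit form of the BV operators}

\subsection{Complexes computing Tor and Ext}\label{KE}
The product on $\cT$ and its action on $\cE$ are defined by lifting the multiplication of $\oo_Y$ to a projective resolution. Such a lift is unique up to homotopy, so we may use the exterior product on $K_Y$. We may also replace $\oo_Z$ by the quasi-isomorphic DG algebra $K_Z$. Thus $\cT$ is the homology of the DG algebra
$$K=K_Y\otimes_\oo K_Z=\Lambda(\xi,\eta)\otimes_k\oo,\qquad d=d_Y+d_Z,$$
and $\cE$ is the homology of the DG module $E=\sHom_\oo(K_Y,K_Z)$, on which $K$ acts by
\begin{equation}\label{act1}
\eta_j\phi=\eta_j\circ\phi,\qquad \xi_i\phi=(-1)^{|\phi|}\phi\circ\xi_i.
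\end{equation}
All the operators of \S\ref{setup} act on $K$ by the same formulas.

Let $\omega\in E$ send $\xi_1\cdots\xi_r$ to $1$ and the other monomials in the $\xi_i$ to $0$. The map $x\mapsto x\omega$ takes the monomial basis of $K$ to the basis of matrix units of $E$, up to signs. We use it to identify $E$ with $K$. Under this identification
\begin{equation}\label{act2}
\pa'_j\phi=\pa'_j\circ\phi,\qquad \pa_i\phi=-(-1)^{|\phi|}\phi\circ\pa_i.
\end{equation}
Indeed, in each equation both sides are $\oo$-linear in $\phi$, vanish on $\omega$, and have the same anticommutators with the operators \eqref{act1}. In particular, the differential of $E$ becomes $d$.

\subsection{Formulas for $\delta$ and $\delta'$}
Put $\Delta=\Delta_Y-\Delta_Z$ and $t_i=\sum_jc_{ij}^j$.

\begin{prop}\label{formulas}
The operators $\delta$ and $\delta'$ are induced by the following operators on $K$, which anticommute with $d$:
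\begin{equation}\label{main}
\delta=\Delta+\iota_u+\jmath_v,\qquad\qquad \delta'=\Delta-\iota_{u+t}-\jmath_{v'}.
\end{equation}
\end{prop}

\begin{proof}
We compute the Bockstein operators of the complexes \eqref{twosided}. By Proposition \ref{res}, $P\otimes_\cA Q$ is $K[\ep]$ with differential $d+\ep(\Delta+\iota_u+\jmath_v)$. This gives $\delta$.

Next, $\sHom_\cA(P,Q')=E[\ep]$ consists of matrices over $\cA$, composed by means of $*$. Its differential is
$$\phi\mapsto d_{Q'}\circ\phi-(-1)^{|\phi|}\phi\circ d_P.$$
By \eqref{act1} and \eqref{act2}, the first summand is the operator $d_Z+\ep(\Delta_Z+\jmath_{v'})$. The same rules give $(-1)^{|\phi|}\phi\circ\xi_l\pa_i\pa_j=\pa_i\pa_j\xi_l\,\phi$. So by \eqref{dP} the second summand, with its sign, is the operator
\begin{equation}\label{second}
\sum_i(-*F_i)\,\pa_i+\frac\ep2\sum_{i,j,l}c_{ij}^l\,\pa_i\pa_j\xi_l.
\end{equation}
For $a\in\oo$ we have $a*F_i=f_ia+\ep\big(u_ia-\frac12\{f_i,a\}\big)$. Moving $\xi_l$ to the left and using $c_{ij}^l=-c_{ji}^l$, we get
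$$\frac12\sum c_{ij}^l\,\pa_i\pa_j\xi_l=\frac12\sum c_{ij}^l\,\xi_l\pa_i\pa_j+\iota_t.$$
Thus \eqref{second} equals $d_Y+\ep(-\Delta_Y+\iota_{u+t})$. The total differential is $d-\ep(\Delta-\iota_{u+t}-\jmath_{v'})$, which gives $\delta'$.
\end{proof}

\section{Proofs of main results}

\subsection{The transposed deformation}\label{transposed}
The map $\tau(f+\ep g)=f-\ep g$ is an anti-automorphism of the standard algebra $\cA$. The transposed deformation $\cC^t$ is the sheaf $\cC$ with the right action $c\cdot a=\tau(a)c$. If the action on $\cC$ is written locally as $ac+\ep\alpha(a,c)$, then the action on $\cC^t$ is $ac-\ep\alpha(a,c)$, as in \cite[\S4.1]{BG}.

Transposition refers to an identification of $\cA$ with the standard algebra. Whenever we speak of $\cC^t$, such an identification is fixed, at least locally, and it is the one used in \S\ref{setup}. Since $\tau(g_j-\ep v_j)=g_j+\ep v_j$, we may take
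\begin{equation}\label{vt}
v'=-v\qquad\text{when }\cC'=\cC^t.
\end{equation}

\subsection{Proof of Theorem \ref{BV}(i)--(ii): the BV algebra}\label{proof1}
By \eqref{operators}, each term of $\Delta$ is a composition of two derivations of $K$, multiplied by an element of $K$. The remaining terms in \eqref{main} are derivations. Hence $\delta$ and $\delta'$ have order $\le2$ on $K$, and therefore on homology. Also $\delta(1)=0$.

A derivation contributes nothing to \eqref{bracket}. So the bracket of $\delta$ on $K$ is the bracket of $\Delta$, and $\Delta$ does not involve $\cA$, $\cB$ or $\cC$. This proves (ii).

The vanishing of $\delta^2$ is the usual property of Bockstein operators, and we treat $(\delta')^2$ at the same time. Pass to stalks; this commutes with $\sExt_\cA(\cB,-)$ by Proposition \ref{res}. Let tildes denote the given second order extensions, and let $\widetilde P$ be any free resolution of $\widetilde\cB$ over $\widetilde\cA$. By flatness, $\widetilde P/\ep^2\widetilde P$ is a free resolution of $\cB$. Consider the complex $\widetilde P\otimes_{\widetilde\cA}\widetilde\cC$, resp.\ $\operatorname{Hom}_{\widetilde\cA}(\widetilde P,\widetilde\cC')$. Its terms are sums or products of copies of a flat, hence free, $k[\ep]/(\ep^3)$-module. So it has the form $M_0\otimes_kk[\ep]/(\ep^3)$, with a differential $q_0+\ep q_1+\ep^2q_2$. By \S\ref{def}, $q_1$ induces $\delta$, resp.\ $-\delta'$, on the homology of $q_0$. The coefficient of $\ep^2$ in the square of the differential gives
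$$q_1^2=-(q_0q_2+q_2q_0).$$
Hence $\delta^2=0$, resp.\ $(\delta')^2=0$. This proves (i). \qed

\subsection{Proof of Theorem \ref{BV}(iii): the BV-module}\label{proof3}
The order and the square of $\delta'$ were treated in \S\ref{proof1}. By \eqref{main}, on $E=K$ we have
$$\delta'=\delta-\theta,\qquad \theta=\iota_{2u+t}+\jmath_{v+v'},$$
and $\theta$ is a derivation. Therefore $\com{\com{\delta'}{x}}{y}=\com{\com{\delta}{x}}{y}$. This operator is $K$-linear since $\delta$ has order $\le2$, and its value at $1$ is $[x,y]$. This proves \eqref{module}.

Substituting $\delta'=\delta-\theta$ in \eqref{pairing} gives
\begin{equation}\label{pairformula}
[x,y\omega]'=\big([x,y]-\theta(x)\,y\big)\,\omega.
\end{equation}
If $\cC'=\cC^t$, then $\theta=\iota_{2u+t}$ by \eqref{vt}. Together with (ii), this shows that the pairing does not depend on $\cC$.

Finally, let $\cB_1$ be another right deformation of $\oo_Y$, with $b_1$ and $u^1$ as in \eqref{F}. If $F\in\cA$ lifts $f\in I_Y$, then $bF$ and $b_1F$ both lie in $\ep\oo_Y$. The formula $\ep\,\nu(f)=bF-b_1F$ defines an $\oo$-linear map $\nu:I_Y\to\oo_Y$, independent of all the lifts. This is the normal vector field in the theorem. We have $\nu(f_i)=(u^1_i-u_i)|_Y$, so $\iota_{u^1-u}$ induces the contraction $\iota_\nu$ on $\cT$. Replacing $u$ by $u^1$ adds $2\iota_{u^1-u}$ to $\theta$. By \eqref{pairformula} and (ii), it adds $-2\iota_\nu(x)m$ to $[x,m]'$. \qed

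\begin{rem}
Smoothness of $Y$ and $Z$ was used only to find the regular sequences. So Theorem \ref{BV} holds for all coisotropic subschemes of $X$ that are local complete intersections.
\end{rem}

\subsection{Proof of Corollary \ref{cor}: Gerstenhaber structures}\label{proofcor}
We use two known facts, neither of which was needed above.

First, the bracket of a BV algebra $D$ is a Gerstenhaber bracket \cite{Kz}. Applied to the square zero extension $D\oplus M$, this shows that a BV-module $M$ is a Gerstenhaber module.

Second, locally on $X$ there is a \emph{symmetric} bidifferential operator $\gamma$, vanishing on constants, such that $f*g=fg+\frac\ep2\{f,g\}+\ep^2\gamma(f,g)$ is associative modulo $\ep^3$. It is given by the formula of \cite[\S1.4.2]{Ko}, written in \'etale coordinates. Call the resulting algebra $\widetilde\cA$.

We now deform $\oo_Y$ over $\widetilde\cA$, using divergences as in \cite[\S2.3]{BG}. Choose a local volume form on $Y$. The vector fields $H_i=\{f_i,-\}$ are tangent to $Y$, and their commutators on $Y$ are $\com{H_i}{H_j}=\sum_lc_{ij}^lH_l$. Let $u_i\in\oo$ lift $\frac12\operatorname{div}(H_i|_Y)$, and put $F_i=f_i+\ep u_i\in\widetilde\cA$. As $\gamma$ is symmetric,
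$$F_i*F_j-F_j*F_i-\ep\sum_lF_l*c_{ij}^l=\ep^2\Big(H_iu_j-H_ju_i-\sum_l\big(c_{ij}^lu_l+\tfrac12H_lc_{ij}^l\big)\Big).$$
On $Y$, the coefficient of $\ep^2$ is half the divergence of $\com{H_i}{H_j}-\sum_lc_{ij}^lH_l=0$. So the right side lies in $\ep^2I_Y=\ep^2\sum_lF_l*\widetilde\cA$. Thus the Koszul relations among the $f_i$, and hence all relations, lift to relations among the $F_i$. For $\widetilde\cB=\widetilde\cA/\sum_iF_i*\widetilde\cA$ this says that $\operatorname{Tor}_1^{k[\ep]/(\ep^3)}(\widetilde\cB,k)=0$, so $\widetilde\cB$ is flat.

The same construction for $Z$ and $\widetilde\cA^{op}$ gives a flat left module $\widetilde\cC$. The map $\ep\mapsto-\ep$ is an anti-automorphism of $\widetilde\cA$, so $\cC^t$ extends to second order too. By Theorem \ref{BV}, $\cT$ is locally a BV algebra and $\cE$ is locally a BV-module, and the local brackets on $\cT$ agree on overlaps.

Suppose that the volume form on $Y$ is global. For $a\in\oo$ we have $f_ia=f_i*a-\frac\ep2H_ia$, so in $\cB$
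$$b\,(f_ia)=-\ep\big(u_ia+\tfrac12H_ia\big)|_Y=-\tfrac\ep2\operatorname{div}(aH_i|_Y).$$
Hence $bf=-\frac\ep2\operatorname{div}(\{f,-\}|_Y)$ for all $f\in I_Y$, whatever the choice of the $f_i$. So $\nu=0$ on overlaps, and the local pairings agree as well. \qed

\section{Examples}

\subsection{The pairing depends on $\cB$}\label{ex1}
Let $X=\operatorname{Spec}k[z]$ with the zero bracket, let $\cA=\oo[\ep]$, and let $Y=Z=\{0\}$. For $\lambda\in k$ put
$$\cB=\cC=\cA/(z+\ep\lambda),\qquad\text{so that}\qquad \cC^t=\cA/(z-\ep\lambda).$$
These deformations extend to all orders. The spaces $\cT_0,\cT_1,\cE^0,\cE^1$ are one-dimensional. By \S\ref{KE}, a generator $x$ of $\cT_1$ maps $\cE^1$ isomorphically onto $\cE^0$.

Resolve $\cB$ by $z+\ep\lambda:\cA\to\cA$. This element acts by $0$ on $\cC$ and by $2\lambda\ep$ on $\cC^t$. Hence $\delta=0$, while $\delta':\cE^0\to\cE^1$ is multiplication by $\pm2\lambda$. For a generator $m$ of $\cE^0$ we have $xm=0$, so
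$$[x,m]'=x\,\delta'(m).$$
This vanishes for $\lambda=0$ and for no other $\lambda$, whatever sign conventions are used. It contradicts the last sentence of \cite[Theorem 1.1.2(iii)]{BG}.

The same happens for the Lagrangian line $Y=Z=\{z=0\}$ in the symplectic plane. With $f=g=z$ and $u=v=\lambda$, formula \eqref{pairformula} gives $[\xi-\eta,\omega]'=-2\lambda\omega$.

\subsection{A Gerstenhaber module structure need not exist}\label{ex2}
Let $Y=Z=\mathbb P^1$ be the zero section of $X=T^*\mathbb P^1$, with normal bundle $N=\oo_{\mathbb P^1}(-2)$. Then $\cT_0=\oo_Y$, $\cT_1=N^\vee$, $\cE^1=N$ and $\cE^2=0$. Take $f=g$ to be a local equation of $Y$. The cycle $\xi-\eta$ generates $\cT_1$, and \eqref{main} gives $[\xi-\eta,a]=\{f,a\}$ for $a\in\oo$. So $x\mapsto[x,-]$ identifies $\cT_1$ with the tangent sheaf of $Y$.

Suppose that $\cE$ is a sheaf of Gerstenhaber modules over $\cT$ in the sense of \cite[Theorem 4.3.1]{BG}. Let $a\in\oo_Y$, $x\in\cT_1$ and $m\in\cE^1$. Since $[a,m]'\in\cE^2=0$, the two Leibniz rules read
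$$[ax,m]'=a\,[x,m]',\qquad [x,am]'=[x,a]\,m+a\,[x,m]'.$$
They say that the pairing is an algebraic connection on $\oo_{\mathbb P^1}(-2)$. There is no such connection, because this line bundle has nonzero degree.

On the other hand, deformations that extend to second order exist locally, by \S\ref{proofcor}. If some construction of BV-module structures, compatible with restriction to open sets, gave a pairing independent of the deformations, then the local pairings would glue to a Gerstenhaber module structure on $\cE$. Hence there is no such construction.

\end{document}
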